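\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\inter}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{On nice Cantor sets and $b$-adic doubling constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cs\"ornyei and Suomala proved that, given a nice Cantor set and $p>0$,
some doubling measure on the line gives every gap a relative mass
comparable to the $p$-th power of its relative length. We give a short
proof of this theorem. The Cantor set is replaced by one point from each
gap, and the measure is defined by a single rule on a fixed $b$-adic grid.
\end{abstract}

\maketitle

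\section{Introduction and notation}

The purpose of this note is to give a simple proof of the main theorem of
Cs\"ornyei and Suomala \cite{cs} on the mass that a doubling measure can
give to the gaps of a Cantor set. Write $B(x,r)=(x-r,x+r)$. A Borel measure
$\mu$ on $\R$ is \emph{doubling} if, for some constant $D$,
\[0<\mu(B(x,2r))\le D\mu(B(x,r))<\infty
\qquad\text{whenever }x\in\R\text{ and }r>0.\]
A set is \emph{fat} if every doubling measure gives it positive mass, and
\emph{thin} if none does.

Consider first the symmetric Cantor set obtained by removing, at step $n$,
the middle $\alpha_n$-th part of each remaining interval. By the work of Wu
\cite{wu}, Staples and Ward \cite{sw}, and Buckley, Hanson, and MacManus
\cite{bhm}, it is fat exactly when $\sum_n\alpha_n^p$ converges for every
$p>0$, and thin exactly when this series diverges for every $p>0$. Han,
Wang, and Wen \cite{hww} treated the wider class of uniform Cantor sets.

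In \cite{cs}, the symmetry assumptions are dropped, and the setting is as
follows. A \emph{Cantor construction} consists of families
$\mathcal{I}_n=\{I_{n,i}\}_i$ of closed intervals and
$\mathcal{J}_n=\{J_{n,i}\}_i$ of open intervals (the \emph{gaps}),
$n\in\N$, such that
\begin{itemize}
\item the members of $\mathcal{I}_n$ have pairwise disjoint interiors, and
$J_{n,i}\subset I_{n,i}$;
\item every member of $\mathcal{I}_{n+1}$ lies in a member of
$\mathcal{I}_n$, and
$\bigcup\mathcal{I}_{n+1}=\bigcup\mathcal{I}_n\setminus\bigcup\mathcal{J}_n$;
\item $\bigcup\mathcal{I}_1$ is bounded, and $\sup_i|I_{n,i}|\to0$ as
$n\to\infty$.
\end{itemize}
The associated Cantor set is $C=\bigcap_n\bigcup_i I_{n,i}$. The
construction, and with it $C$, is \emph{nice} if there is $0<c<1$ such that
\[J_{n,i}\cap cI_{n,i}\neq\emptyset\qquad\text{for all }n,i,\]
where $cI$ has the same midpoint as $I$ and length $c|I|$. The result we
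are concerned with is \cite[Theorem 1.3]{cs}.

\begin{thm}[Cs\"ornyei and Suomala]\label{thm:main}
For every nice Cantor construction and every $0<p<\infty$, there are a
doubling measure $\mu$ on $\R$ and constants $0<\lambda\le\Lambda<\infty$
such that, for all $n$ and $i$,
\begin{equation}\label{eq:main}
\lambda\left(\frac{|J_{n,i}|}{|I_{n,i}|}\right)^p
\le\frac{\mu(J_{n,i})}{\mu(I_{n,i})}
\le\Lambda\left(\frac{|J_{n,i}|}{|I_{n,i}|}\right)^p.
\end{equation}
\end{thm}

This theorem is the new ingredient that extends the above description of
fat and thin sets to all nice constructions in which $|J_{n,i}|/|I_{n,i}|$
is comparable to $\alpha_n$, see \cite[Corollary 2.3]{cs}. For a recent
application, see \cite[Section 4.1]{ww}. As reported in \cite{cs}, Peng and
Wen \cite{pw} obtained the case of uniform Cantor sets independently.

The proof in \cite{cs} adapts the measure to the set. It builds a second
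hierarchy of intervals, each cut into infinitely many pieces by selected
gaps, and it places a separate measure inside every gap. Both
\eqref{eq:main} and the doubling property then require a case analysis.
Ojala \cite{oj} later characterised fatness and thinness for a class of
sets in metric spaces, using products of power weights centred at one point
of each construction piece. He requires nearby pieces of the same
generation to have comparable size, so his class does not contain all nice
Cantor sets.

We also prescribe a power law at one point of each piece, but we discard
the pieces themselves. Theorem \ref{thm:main} is deduced from the following
statement about separated points.

\begin{thm}\label{thm:points}
Let $0<p<\infty$ and $X\subset\R$, and let
$\varrho\colon X\to(0,\infty)$ satisfy
\begin{equation}\label{eq:sep}
|x-y|\ge\min\{\varrho(x),\varrho(y)\}
\qquad\text{for all distinct }x,y\in X.
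\end{equation}
Then there are a doubling measure $\mu$ on $\R$ and numbers $a(x)>0$ such
that
\begin{equation}\label{eq:power}
\mu(B(x,r))\approx a(x)\,r^p
\qquad\text{for all }x\in X\text{ and }0<r\le\varrho(x).
\end{equation}
The doubling constant and the constants in \eqref{eq:power} depend only on
$p$.
\end{thm}

\begin{rem}
The type of measure we use is not new. Giving the first and the last child
of every grid interval the same share of its mass is a classical way to
produce doubling measures, going back to Kahane \cite{ka}. The closest
construction is that of Orponen \cite{or}, who shares the credit with
F.~Ekstr\"om. To show that measures on $\R$ have conformal dimension zero,
he gives a fixed share to the two outer children of each $4$-adic interval
and to one further child, chosen adaptively. We use this scheme in base $b$
with the share $b^{-p}$, and Claim \ref{claim:nb} below is the argument
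given there. What we add is the reduction of Theorem \ref{thm:main} to
Theorem \ref{thm:points}, together with the observation that, by
\eqref{eq:sep}, one adaptively chosen child per interval serves all points
of $X$ at once.
\end{rem}

Section \ref{sec:cantor} contains the reduction and Section \ref{sec:proof}
the proof of Theorem \ref{thm:points}. Apart from the existence of
Lebesgue--Stieltjes measures, no outside result is used.

Throughout, $|U|$ is the length of an interval $U$ and $\inter U$ is its
interior. We write $A\lesssim B$ if $A/B$ is bounded above by a constant,
and $A\approx B$ if also $B\lesssim A$. These constants depend only on $p$,
except in Section \ref{sec:cantor}, where they may also depend on $c$.

\section{Results for nice Cantor sets}\label{sec:cantor}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem
\ref{thm:points}]
Put $\delta=(1-c)/2$. For each pair $(n,i)$, choose
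$x_{n,i}\in J_{n,i}\cap cI_{n,i}$ and let $r_{n,i}=\delta|I_{n,i}|$. Then
$r_{n,i}>0$ and $B(x_{n,i},r_{n,i})\subset\inter I_{n,i}$.

Let $(n,i)\neq(m,j)$ with $n\le m$. The gap $J_{n,i}$ does not meet
$\inter I_{m,j}$. Indeed, for $m=n$ it lies in $\inter I_{n,i}$, and for
$m>n$ it is disjoint from $\bigcup\mathcal{I}_{n+1}\supset I_{m,j}$.
Therefore
\[|x_{n,i}-x_{m,j}|\ge r_{m,j}.\]
Thus the points $x_{n,i}$ are distinct, and \eqref{eq:sep} holds for
$X=\{x_{n,i}\}_{n,i}$ and $\varrho(x_{n,i})=r_{n,i}$. Let $\mu$ be the
measure provided by Theorem \ref{thm:points}.

Let $x=x_{n,i}$, let $U$ be either $J_{n,i}$ or $I_{n,i}$, and let $z$ be
the midpoint of $U$. Since $x\in U$ and $\mu$ is doubling,
\[\mu(B(x,\delta|U|))\le\mu(B(z,|U|))\lesssim\mu(U)
\le\mu(B(x,2|U|))\lesssim\mu(B(x,\delta|U|)).\]
As $\delta|U|\le\varrho(x)$, it follows from \eqref{eq:power} that
$\mu(U)\approx a(x)|U|^p$. Dividing this estimate for $U=J_{n,i}$ by the
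one for $U=I_{n,i}$ gives \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:points}}\label{sec:proof}

Fix an integer $b\ge4$ with $b^p\ge4$, and put $\theta=b^{-p-1}$. The
\emph{$b$-adic intervals} are the intervals $[jb^k,(j+1)b^k)$ with
$j,k\in\Z$. Each of them splits into $b$ \emph{children} of equal length.
The first and the last of these are the \emph{outer} children.

Any two points of a $b$-adic interval $Q$ are less than $|Q|$ apart. So, by
\eqref{eq:sep}, $Q$ contains at most one point $x\in X$ with
$\varrho(x)\ge|Q|$. Call a child of $Q$ \emph{special} if it is outer or
contains such a point. At most three children of $Q$ are special, and hence
at least one is not. We distribute mass according to one rule:
\begin{quote}
\emph{Each special child of $Q$ receives the fraction $b^{-p}$ of the mass
of $Q$. The other children share the remainder equally.}
\end{quote}
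The remainder is at least the fraction $1-3b^{-p}\ge b^{-p}$. Thus every
child receives at least the fraction $\theta$, and consequently at most the
fraction $1-\theta$, of the mass of its parent.

To start the process, give the mass $b^{kp}$ to $[0,b^k)$ and to
$[-b^k,0)$ for all $k\in\Z$. This agrees with the rule, because outer
children are special. Every $b$-adic interval lies in one of these
intervals, so all of them now have a well-defined positive mass. The masses
are additive, and are therefore the increments of an increasing function
$F$ on the set of $b$-adic endpoints. On a bounded set, the increments of
$F$ over $b$-adic intervals of length $b^{-k}$ are $O((1-\theta)^k)$ as
$k\to\infty$, so $F$ extends continuously to $\R$. Let $\mu$ be the
Lebesgue--Stieltjes measure of $F$. Then $\mu(Q)$ is the mass assigned to
$Q$, for every $b$-adic $Q$.

\begin{claim}\label{claim:nb}
If $Q$ and $Q'$ are adjacent $b$-adic intervals of equal length, then
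$\mu(Q')\le\theta^{-1}\mu(Q)$.
\end{claim}

\begin{proof}
Let $z$ be the common endpoint. If $z=0$, then $\mu(Q')=\mu(Q)$, so let
$z\neq0$. If $Q$ and $Q'$ have the same parent $P$, then
$\mu(Q')\le\mu(P)\le\theta^{-1}\mu(Q)$. Otherwise they are outer children
of two adjacent intervals with common endpoint $z$, and replacing them by
their parents leaves the ratio $\mu(Q')/\mu(Q)$ unchanged. No $b$-adic
interval longer than $|z|$ has $z$ as an endpoint, so finitely many such
replacements lead to the previous case.
\end{proof}

For $x\in\R$ and $r>0$, let $Q=Q(x,r)$ be the $b$-adic interval with
$x\in Q$ and $r/b<|Q|\le r$. Then $Q\subset B(x,r)$, while $B(x,2r)$ is
covered by $Q$ and the $2b$ nearest $b$-adic intervals of length $|Q|$ on
each side of it. By Claim \ref{claim:nb},
\begin{equation}\label{eq:ball}
\mu(Q)\le\mu(B(x,r))\le\mu(B(x,2r))\le(4b+1)\theta^{-2b}\mu(Q).
\end{equation}
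Hence $\mu$ is doubling, with a constant depending only on $p$.

Finally, let $x\in X$. If $Q$ is a $b$-adic interval with $x\in Q$ and
$|Q|\le\varrho(x)$, then the child containing $x$ is special. It has length
$|Q|/b$ and mass $b^{-p}\mu(Q)$. The quotient $\mu(Q)/|Q|^p$ therefore has
the same value $a(x)$ for all such $Q$. For $0<r\le\varrho(x)$,
\eqref{eq:ball} now gives
\[\mu(B(x,r))\approx\mu(Q(x,r))=a(x)|Q(x,r)|^p\approx a(x)\,r^p.\]
This is \eqref{eq:power}, and Theorems \ref{thm:points} and \ref{thm:main}
are proved.\hfill$\Box$

\begin{rems}
\emph{a)} In Theorem \ref{thm:main}, the doubling constant depends only on
$p$, and $\lambda,\Lambda$ depend only on $p$ and $c$. The measure is
determined by $p$, the points $x_{n,i}$, and the radii $r_{n,i}$. The
lengths of the gaps play no role in its construction.

\emph{b)} Niceness was used only to obtain \eqref{eq:sep}. It cannot be
omitted from Theorem \ref{thm:main}, as shown at the end of
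\cite[Section 3]{cs}.

\emph{c)} Condition \eqref{eq:sep}, in turn, served only to bound the
number of special children. If each $b$-adic $Q$ contains at most $N$
points $x\in X$ with $\varrho(x)\ge|Q|$, the same proof works provided that
$\min\{b,b^p\}\ge N+3$. In particular, one doubling measure can be chosen
to satisfy \eqref{eq:main} for any $N$ given nice constructions
simultaneously.
\end{rems}

\end{document}
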